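# Antipodal versus neighboring pairs: exact constants, all scales, and all norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a set of diameter at most 1 in $\mathbb R^d$, and the ratio between its number of pairs at distance at most $r$ and its number of pairs at distance at least $1-\varepsilon$. The least possible ratio is known up to a constant factor, by work of Damásdi and Ploscaru and of Korsky. We determine it asymptotically, with the exact constant, in every dimension and in both regimes $r\ll\varepsilon$ and $\varepsilon\ll r$. We also strengthen the known inequality to an explicit one that controls all values of $\varepsilon$ simultaneously. Finally, for $r\le\varepsilon$ we determine the order of magnitude for every norm on $\mathbb R^d$.

## 1. Introduction

Fix $d\ge2$ and put $n=d-1$. A *configuration* is a finite set $X\subset\mathbb R^d$ of diameter at most 1, with weights $w_x\ge0$ that are not all zero. For $0<r<1$ and $0\le\varepsilon<1$ define
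$$N_r=\sum_{|x-y|\le r}w_xw_y,\qquad A_\varepsilon=\sum_{|x-y|\ge1-\varepsilon}w_xw_y,\qquad \Lambda(r,\varepsilon)=\sup\frac{A_\varepsilon}{N_r}.$$
The sums run over ordered pairs, including $x=y$, and the supremum is over all configurations. For the norm with unit ball $B$ we define $\Lambda_B$ in the same way, measuring all distances in that norm.

Damásdi and Ploscaru [3] use the numbers $\mathcal N_r,\mathcal A_\varepsilon$ of unordered pairs of distinct points instead. The two formulations are equivalent for large sets. For unit weights, $N_r=2\mathcal N_r+|X|$. Cauchy–Schwarz applied to $\sum_x\mathbf 1_{x+rB/2}$ gives $N_r\ge(r/3)^d|X|^2$, so
$$\mathcal N_r\ge\Big(1-\frac{(3/r)^d}{|X|}\Big)\frac{\mathcal A_\varepsilon}{\Lambda(r,\varepsilon)}.\tag{1}$$
Conversely, one can shrink a configuration slightly and replace each weighted point by a tiny cluster. For any $\varepsilon'<\varepsilon$, this gives arbitrarily large sets with $\mathcal N_r/\mathcal A_\varepsilon\le(1+o(1))/\Lambda(r,\varepsilon')$.

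### Previous results

Steinerberger [11] posed the problem and proved $\Lambda(\varepsilon,\varepsilon)\lesssim\varepsilon^{-3/4}\log^{1/4}(1/\varepsilon)$ in the plane. Korsky [5] improved this to $\varepsilon^{-1/2}\log^{1/2}(1/\varepsilon)$. The main theorem of Damásdi and Ploscaru [3], together with their constructions, is the case $d=2$ of
$$\Lambda(r,\varepsilon)\asymp_d\begin{cases}\varepsilon^{(d+1)/2}r^{-d},& r\le\varepsilon,\\ r^{-n/2},& r\ge\varepsilon.\end{cases}\tag{2}$$
They conjectured these upper bounds for all $d$. They also asked about other norms, and treated $\ell_\infty^2$.

Korsky [6] proved the case $r=\varepsilon$ in every dimension. The remaining upper bounds in (2) follow from his theorem by monotonicity in $\varepsilon$ and the covering bound $N_\varepsilon\lesssim(\varepsilon/r)^dN_r$ for $r\le\varepsilon$. We therefore regard (2) as known. None of these works determines a leading constant.

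### New results

Call a set *$r$-separated* if all its distances exceed $r$. We use the following constants.

- $\omega_d$ is the volume of the unit ball of $\mathbb R^d$.
- $\rho_d$ is the sphere-packing constant: the largest $r$-separated subset of a ball or cube $D\subset\mathbb R^d$ has $(\rho_d+o(1))\operatorname{vol}(D)r^{-d}$ points as $r\to0$. For example, $\rho_1=1$ and $\rho_2=2/\sqrt3$.
- $s_d$ is the area of a cap of angular radius $\pi/6$ on the unit sphere of $\mathbb R^d$.
- $\lambda_d(\varepsilon)$ is the largest eigenvalue of the kernel $\mathbf 1[|x-y|\ge1-\varepsilon]$ on $L^2$ of the ball of diameter 1.
- $\kappa_d$ is the largest eigenvalue of the kernel $(1-s-t)_+^{n/2}$ on $L^2(0,1)$.

The test function $1-s$ and the Hilbert–Schmidt norm give $124/315\le\kappa_2\le6^{-1/2}$.

**Theorem 1 (exact constants).**

(a) *If $r/\varepsilon\to0$ with $\varepsilon\le1/2$, then $\Lambda(r,\varepsilon)\sim\rho_d\,\lambda_d(\varepsilon)\,r^{-d}$. If also $\varepsilon\to0$, then*
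$$\Lambda(r,\varepsilon)\sim 2^{n/2}\omega_n\kappa_d\,\rho_d\;\varepsilon^{(d+1)/2}r^{-d}.$$

(b) *If $r\to0$ and $\varepsilon/r\to0$, then*
$$\Lambda(r,\varepsilon)\sim\sqrt{\rho_{d-1}s_d}\;r^{-n/2}.$$

(c) *If $d=2$ and $\varepsilon\to0$, then*
$$\sqrt2\Big(1+\sqrt{5-2\sqrt3}\Big)-o(1)\le\sqrt\varepsilon\,\Lambda(\varepsilon,\varepsilon)\le\frac{24}\pi+o(1).$$

So in the two cases of the theorem of [3], the least ratio $\mathcal N_r/\mathcal A_\varepsilon$ for large planar sets is asymptotic to
$$\frac{\sqrt{3/32}}{\kappa_2}\;r^2\varepsilon^{-3/2}\quad(r\ll\varepsilon\ll1),\qquad\qquad\sqrt{\frac{3r}{\pi}}\quad(\varepsilon\ll r\ll1).$$
The two constants in (c) are $3.166\ldots$ and $7.639\ldots$.

**Theorem 2 (all scales at once).** *Every configuration satisfies*
$$\sum_{x,y\in X}\frac{w_xw_y}{\big((1+r)^2-|x-y|^2\big)^{(d+1)/2}}\le\frac{(4\pi)^d}{d!\,\omega_d^2}\cdot\frac{N_r}{r^d}.$$

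The upper bounds in (2) say that each dyadic range of $1+r-|x-y|$ contributes $O(N_r/r^d)$ to this sum. Adding those bounds loses a factor $\log(1/r)$, which Theorem 2 removes. In the plane the constant is 8. In particular, $A_\varepsilon\le64\,\varepsilon^{-1/2}N_\varepsilon$ for every $0<\varepsilon<1$.

For a norm with unit ball $B$, let $h$ be the support function of $B$. Let $V_B(\varepsilon)$ be the largest relative volume of an $\varepsilon$-cap:
$$V_B(\varepsilon)=\max_{h(u)=1}\frac{\operatorname{vol}\{z\in B:\langle z,u\rangle\ge1-\varepsilon\}}{\operatorname{vol}B}.$$

**Theorem 3 (all norms).** *For every norm on $\mathbb R^d$ and all $0<r\le\varepsilon<1/2$,*
$$2^{-d}\,\frac{V_B(\varepsilon)}{r^d}\le\Lambda_B(r,\varepsilon)\le2\cdot16^d\,\frac{V_B(\varepsilon)}{r^d}.$$

For example, $\Lambda_B(\varepsilon,\varepsilon)\asymp\varepsilon^{-n}$ when $B$ is a polytope. For $\ell_p^d$ with $1<p<\infty$, we get $\Lambda_B(\varepsilon,\varepsilon)\asymp\varepsilon^{-n(1-1/\max(p,2))}$.

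We do not determine the exact constant when $r\asymp\varepsilon$, or the order for general norms when $\varepsilon\ll r$.

**Notation.** $S$ is the Euclidean unit sphere, $\sigma$ is its surface measure, and $B(x,t)$ is a closed Euclidean ball. The polar of $K$ is $K^\circ$, and $\hat f(\xi)=\int f(x)e^{-i\langle x,\xi\rangle}dx$. Constants $C,c>0$ depend only on $d$.

## 2. Proofs of Theorems 2 and 3

Let $B$ be an origin-symmetric convex body with support function $h$. For $z\in\operatorname{int}B$ put
$$\Phi_B(z)=d!\operatorname{vol}\big((B-z)^\circ\big)=(d-1)!\int_S\big(h(u)-\langle z,u\rangle\big)^{-d}\,d\sigma(u).$$
The integral shows that $\Phi_B$ is convex. The next lemma holds because, inside $B$, this function is a constant multiple of the kernel of the unitary Fourier multiplier $e^{-ih(\xi)}$.

**Lemma 4.** *Let $f\in L^2(\mathbb R^d)$ be real and vanish outside a compact set $D$ with $D-D\subset\operatorname{int}B$. Then*
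$$\iint f(x)f(y)\,\Phi_B(x-y)\,dx\,dy\le(2\pi)^d\|f\|_2^2.$$

*Proof.* For $\tau>0$, polar coordinates give
$$W_\tau(z):=\int_{\mathbb R^d}e^{i\langle z,\xi\rangle-(\tau+i)h(\xi)}d\xi=(d-1)!\int_S\Big(\tau h(u)+i\big(h(u)-\langle z,u\rangle\big)\Big)^{-d}d\sigma(u).$$
For $z\in D-D$ and $u\in S$, the quantity $h(u)-\langle z,u\rangle$ is bounded below by a positive constant. Hence $W_\tau\to i^{-d}\Phi_B$ uniformly on $D-D$ as $\tau\to0$. By Fubini and Plancherel,
$$\Big|\iint f(x)f(y)W_\tau(x-y)\,dx\,dy\Big|=\Big|\int|\hat f(\xi)|^2e^{-(\tau+i)h(\xi)}d\xi\Big|\le(2\pi)^d\|f\|_2^2.$$
Let $\tau\to0$. ∎

**Proposition 5.** *In the norm with unit ball $B$, every configuration satisfies*
$$\sum_{x,y}w_xw_y\,\Phi_{(1+r)B}(x-y)\le\frac{(4\pi)^d}{r^d\operatorname{vol}B}\,N_r.$$

*Proof.* Take $0<s<r$. Put $T=\frac s2B$ and $f=\sum_xw_x\mathbf 1_{x+T}/\operatorname{vol}T$. Two translates of $T$ meet only if their centers are within distance $r$, so $\|f\|_2^2\le N_r/\operatorname{vol}T$.

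The support of $f$ has diameter at most $1+s$, so Lemma 4 applies with the body $(1+r)B$. Since $\Phi_{(1+r)B}$ is convex and $T$ is symmetric, Jensen's inequality bounds the sum above by the double integral in Lemma 4. Let $s\to r$. ∎

*Proof of Theorem 2.* Let $B$ be the Euclidean unit ball. Then $(B-z)^\circ=\{\xi:|\xi|-\langle z,\xi\rangle\le1\}$ is an ellipsoid. One semiaxis is $(1-|z|^2)^{-1}$ and the other $n$ are $(1-|z|^2)^{-1/2}$. By scaling,
$$\Phi_{(1+r)B}(z)=d!\,\omega_d(1+r)\big((1+r)^2-|z|^2\big)^{-(d+1)/2}.$$
Apply Proposition 5. ∎

*Proof of Theorem 3.* For $h(u)=1$ write $\Gamma_u=\{y\in B:\langle y,u\rangle\ge1-\varepsilon\}$, and abbreviate $V=V_B(\varepsilon)$.

*Lower bound.* Take $\Gamma_u$ of largest volume and a maximal $r$-separated set $Y\subset\frac12\Gamma_u$. Since $Y+rB$ covers $\frac12\Gamma_u$, we have $|Y|\ge(2r)^{-d}V$.

The set $X=Y\cup(-Y)$ lies in $\frac12B$, and all distances between $Y$ and $-Y$ are at least $1-\varepsilon>r$. With unit weights, $A_\varepsilon\ge2|Y|^2$ and $N_r=2|Y|$.

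*Upper bound.* We compare caps with polar bodies through Macbeath regions, a standard device in convex approximation (see, e.g., [1]). We need two published inequalities.

- Kuperberg [7]: $\operatorname{vol}M\cdot\operatorname{vol}M^\circ\ge\pi^d/d!$ for every origin-symmetric convex body $M$.
- Rogers–Shephard [9]: $\operatorname{vol}\operatorname{conv}(P\cup-P)\le2^d\operatorname{vol}P$ for every convex body $P$ containing 0.

Put $R=1+r$ and let $1-\varepsilon\le\|z\|\le1$. Set $P=(RB-z)^\circ$ and $M=(RB-z)\cap(z-RB)$. Then $M^\circ=\operatorname{conv}(P\cup-P)$, so
$$\Phi_{RB}(z)\ge\frac{(\pi/2)^d}{\operatorname{vol}M}.$$

Choose $u$ with $h(u)=1$ and $\langle z,u\rangle=\|z\|$. Since $M$ is symmetric, at least half of $z+M$ lies in $\Gamma'=\{y\in RB:\langle y,u\rangle\ge1-\varepsilon\}$.

Put $z_0=z/\|z\|$ and $t=\varepsilon/(\varepsilon+r)$. Then $t\ge1/2$ and $tR\le1$. The map $y\mapsto(1-tR)z_0+ty$ sends $RB$ into $B$ by convexity. It sends $\Gamma'$ into $\Gamma_u$ because $1-tR+t(1-\varepsilon)=1-\varepsilon$. Thus $\operatorname{vol}M\le2\cdot2^dV\operatorname{vol}B$, and
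$$\Phi_{RB}(z)\ge\frac{\pi^d}{2\cdot4^d\,V\operatorname{vol}B}.$$
Proposition 5 now gives $A_\varepsilon\le2\cdot16^d\,Vr^{-d}N_r$. ∎

For the examples after Theorem 3, polytopes clearly have $V_B(\varepsilon)\asymp\varepsilon$. The space $\ell_p^d$ is uniformly convex of power type $\bar p=\max(p,2)$, so its $\varepsilon$-caps have diameter $O(\varepsilon^{1/\bar p})$ and volume $O(\varepsilon^{1+n/\bar p})$. This order is attained at a coordinate vector if $p\ge2$, and at a boundary point with no zero coordinate if $p<2$.

## 3. Proof of Theorem 1(a) and (c)

From now on the norm is Euclidean. We start with the weight-shifting argument of Motzkin and Straus [8].

**Lemma 6.** *If $r+\varepsilon<1$, the supremum defining $\Lambda(r,\varepsilon)$ may be restricted to $r$-separated sets $X$. For these, $N_r=\|w\|^2:=\sum_xw_x^2$.*

*Proof.* Let $\lambda=A_\varepsilon/N_r$, and suppose that $0<|x-y|\le r$. Replace $(w_x,w_y)$ by $(w_x+t,w_y-t)$, where $-w_x\le t\le w_y$. Both $A_\varepsilon$ and $N_r$ are affine in $t$. So $A_\varepsilon-\lambda N_r\ge0$ at one endpoint of the interval, and there we delete the point of weight zero. Repeat. ∎

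The next statement says that the ball has the largest top eigenvalue among all sets of the same diameter. The idea comes from Rudin's decomposition of radial positive definite functions [10], which Kolountzakis and Révész [4] applied to Turán's extremal problem. We give a direct proof.

**Proposition 7.** *Let $\alpha\ge0$ and $\beta>0$ with $\alpha+\beta<1$. If $f\in L^2(\mathbb R^d)$ is nonnegative and its support has diameter at most $1+\alpha$, then*
$$\iint_{|x-y|\ge1-\beta}f(x)f(y)\,dx\,dy\le(1+\alpha)^d\,\lambda_d(\alpha+\beta)\,\|f\|_2^2.$$

*Proof.* Since $(1-\beta)/(1+\alpha)\ge1-\alpha-\beta$, scaling reduces the claim to the case $\alpha=0$.

Let $k$ be the indicator of $\{1-\beta\le|z|\le1\}$. Define a bounded real function $m$ by $m(|\xi|)=\lambda_d(\beta)-\hat k(\xi)$. By the definition of $\lambda_d$,
$$\int m(|\xi|)\,|\hat\phi(\xi)|^2\,d\xi\ge0\quad\text{for every complex }\phi\in L^2\text{ supported in }B(0,\tfrac12).\tag{3}$$
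We must prove the same inequality for $f$.

Fix $u\in S$ with $\int_0^\infty|\hat f(tu)|^2t^{n}dt<\infty$. Almost every $u$ has this property. Choose $c_u$ so that $|\langle x,u\rangle-c_u|\le\frac12$ on the support of $f$. Then $G(t)=e^{ic_ut}\hat f(tu)$ is entire, and $|G(t)|\le\|f\|_1e^{|\operatorname{Im}t|/2}$.

Write $G(t)=a(t)+tb(t)$ with $a,b$ even and entire. Both are $O(e^{|\operatorname{Im}t|/2})$. For $\zeta\in\mathbb C^d$ let $t^2=\zeta_1^2+\dots+\zeta_d^2$, and set
$$G_0(\zeta)=a(t),\qquad G_j(\zeta)=\zeta_j\,b(t)\quad(1\le j\le d).$$
These functions are entire because $a$ and $b$ are even. Moreover,
$$2(\operatorname{Im}t)^2=|t^2|-\operatorname{Re}(t^2)\le2|\operatorname{Im}\zeta|^2,$$
so $G_j(\zeta)=O\big((1+|\zeta|)e^{|\operatorname{Im}\zeta|/2}\big)$. For real $\xi$, since $f$ is real,
$$\sum_{j=0}^d|G_j(\xi)|^2=\tfrac12\big(|G(|\xi|)|^2+|G(-|\xi|)|^2\big)=|\hat f(|\xi|u)|^2.$$
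This is integrable over $\mathbb R^d$ by the choice of $u$.

By the Paley–Wiener–Schwartz theorem, each $G_j$ is the Fourier transform of an $L^2$ function supported in $B(0,\frac12)$. Summing (3) over these $d+1$ functions gives
$$\int_0^\infty m(t)\,|\hat f(tu)|^2\,t^n\,dt\ge0.$$
Now integrate over $u\in S$. ∎

**Lemma 8.** *As $\varepsilon\to0$, $\ \lambda_d(\varepsilon)=(1+O(\varepsilon))\,2^{n/2}\omega_n\kappa_d\,\varepsilon^{(d+1)/2}$.*

*Proof.* The kernel is nonnegative and rotation invariant. Taking the absolute value of a top eigenfunction and averaging over rotations gives a nonnegative radial top eigenfunction. It vanishes for $|x|<\frac12-\varepsilon$.

Let $|x|=\frac12-\varepsilon s$ and $|y|=\frac12-\varepsilon t$ with $s,t\in[0,1]$. If $\vartheta$ is the angle between $-x$ and $y$, then
$$|x-y|^2=\big(1-\varepsilon(s+t)\big)^2-4|x||y|\sin^2(\vartheta/2).$$
So $|x-y|\ge1-\varepsilon$ is equivalent to $\sin^2(\vartheta/2)\le2\varepsilon(1-s-t)(1+O(\varepsilon))$. For fixed $x$ and $t$, these points $y$ form a spherical cap of area
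$$(1+O(\varepsilon))\,\omega_n\big(2\varepsilon(1-s-t)\big)_+^{n/2}.\tag{4}$$
The radial length element is $\varepsilon\,dt$. Hence the Rayleigh quotient of a nonnegative radial function $\psi(s)$ equals
$$(1+O(\varepsilon))\,\omega_n(2\varepsilon)^{n/2}\,\varepsilon\cdot\frac{\iint(1-s-t)_+^{n/2}\psi(s)\psi(t)\,ds\,dt}{\int\psi^2\,ds}.$$
Maximize over $\psi\ge0$. ∎

*Proof of Theorem 1(a).* Put $\ell=\sqrt{r\varepsilon}$, so that $r\ll\ell\ll\varepsilon$.

The function $\lambda_d$ is positive. It is continuous because the kernel depends continuously on $\varepsilon$ in Hilbert–Schmidt norm. By Lemma 8, $\lambda_d(t)t^{-(d+1)/2}$ extends to a positive continuous function on $[0,\frac34]$. Therefore $\lambda_d(\varepsilon\pm4\ell)\sim\lambda_d(\varepsilon)$.

*Upper bound.* Let $X$ be $r$-separated and put $f=\sum_xw_x\mathbf 1_{B(x,\ell)}/(\omega_d\ell^d)$. Suppose that no point lies in more than $m$ of these balls. Cauchy–Schwarz gives $\|f\|_2^2\le m\|w\|^2/(\omega_d\ell^d)$. Proposition 7 with $\alpha=2\ell$ and $\beta=\varepsilon+2\ell$ yields
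$$A_\varepsilon\le(1+2\ell)^d\,\lambda_d(\varepsilon+4\ell)\,\frac{m}{\omega_d\ell^d}\,\|w\|^2.\tag{5}$$
We may take $m=(\rho_d+o(1))\,\omega_d(\ell/r)^d$. Together with Lemma 6, this proves the upper bound.

*Lower bound.* Rescale a nonnegative eigenfunction for $\lambda_d(\varepsilon-4\ell)$ to a ball of diameter $1-2\ell$. This gives $\phi\ge0$ with $\|\phi\|_2=1$ and
$$\iint_{|x-y|\ge1-\varepsilon+2\ell}\phi(x)\phi(y)\,dx\,dy\ge(1-2\ell)^d\lambda_d(\varepsilon-4\ell).$$
Tile space by cubes $Q$ of diameter $\ell$. In each cube that meets the ball, place an $r$-separated set of $m=(\rho_d-o(1))\operatorname{vol}(Q)r^{-d}$ points, all at distance more than $r$ from $\partial Q$. Give each of these points the weight $m^{-1}\int_Q\phi$.

The resulting set is $r$-separated and has diameter at most 1. Its $A_\varepsilon$ is at least the double integral above. Also,
$$N_r=\frac1m\sum_Q\Big(\int_Q\phi\Big)^2\le\frac{\operatorname{vol}Q}m=(1+o(1))\frac{r^d}{\rho_d}.$$
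This proves the first assertion of (a). The second follows from Lemma 8. ∎

*Proof of Theorem 1(c).* For the upper bound, the derivation of (5) also applies with $r=\varepsilon$, $\ell=\varepsilon/2$ and $m=1$. By Lemma 8 and $\kappa_2\le6^{-1/2}$, we have $\lambda_2(3\varepsilon)\le(6+o(1))\varepsilon^{3/2}$. This gives the constant $24/\pi$.

For the lower bound, let $s_0=\sqrt3/2$ and fix $\gamma>0$. Take two concentric regular $m$-gons with circumradii $\frac12$ and $\frac12-s_0\varepsilon$, offset by half a step, where $m=\lfloor\pi/((1+\gamma)\varepsilon)\rfloor$. Their vertices form an $\varepsilon$-separated set when $\varepsilon$ is small.

By (4), a vertex at depth $s\varepsilon$ is at distance at least $1-\varepsilon$ from
$$\Big(\frac{\sqrt{8(1-s-t)_+}}{1+\gamma}+o(1)\Big)\varepsilon^{-1/2}$$
vertices at depth $t\varepsilon$. Use weights that are constant on each polygon, and let $\gamma\to0$. Then $\liminf\sqrt\varepsilon\,\Lambda(\varepsilon,\varepsilon)$ is at least the top eigenvalue of
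$$\sqrt8\begin{pmatrix}1&\sqrt{1-s_0}\\ \sqrt{1-s_0}&0\end{pmatrix},$$
which is $\sqrt2\big(1+\sqrt{5-2\sqrt3}\big)$. ∎

## 4. Proof of Theorem 1(b)

Throughout this section, $X$ is $r$-separated and has diameter at most 1. An *edge* is an ordered pair $(x,y)$ in $X$ with $|x-y|\ge1-\varepsilon$. We then write $x\sim y$ and call $y$ a *partner* of $x$. The *direction* of the edge is $(x-y)/|x-y|$. For $P\subset X$, we write $w_P$ for the restriction of $w$ to $P$.

### 4.1. The lower bound

We optimize the arc-and-center example from [11]. Fix a cap of angular radius $\pi/6$ in $S$. Fill all but an arbitrarily small part of it with finitely many disjoint, arbitrarily small closed caps.

Project each small cap orthogonally to the tangent space at its center, choose a largest $r$-separated subset of the projection, and lift it back. Lifting does not decrease distances. So the large cap contains an $r$-separated set $Y$ with $|Y|\ge(\rho_ns_d-o(1))r^{-n}$.

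The set $Y\cup\{0\}$ has diameter 1. Give the origin weight $\sqrt{|Y|}$ and all other points weight 1. Then $A_\varepsilon/N_r\ge\sqrt{|Y|}$, as required.

### 4.2. Three lemmas

The first lemma shows that no star is asymptotically larger than this one, and that different stars barely overlap. The other two will show that everything apart from boundedly many stars is negligible.

**Lemma 9.** *Let $r\to0$ and $\varepsilon/r\to0$. Uniformly in $X$, every point has at most $(\rho_ns_d+o(1))r^{-n}$ partners, and any two distinct points have $o(r^{-n})$ common partners.*

*Proof.* The direction of an edge $(x,y)$ is within $\varepsilon$ of $x-y$. So for fixed $x$, these directions form a set $D\subset S$ whose distances lie in $[r-2\varepsilon,1+2\varepsilon]$.

Consider the caps of angular radius $\ell=\sqrt r$ centered at the points of $D$. Each has area $(1+o(1))\omega_n\ell^n$. Projecting to a tangent space shows that a point of $S$ lies in at most $(\rho_n+o(1))\omega_n(\ell/r)^n$ of them.

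The union of these caps has angular diameter at most $\pi/3+o(1)$. The spherical isodiametric inequality says that a set of angular diameter at most $\vartheta<\pi$ has area at most that of a cap of radius $\vartheta/2$ (see [2, Theorem 1.2]; the case of the circle is elementary). So the union has area at most $s_d+o(1)$. Double counting gives the first claim.

A common partner $y$ of $x\ne x'$ satisfies $\big||y-x|^2-|y-x'|^2\big|\le2\varepsilon$. Hence it lies within $\varepsilon/r$ of the hyperplane bisecting $xx'$. The balls of radius $r/2$ around the common partners are disjoint. They lie in the intersection of the shell $\{y:\big||y-x|-1\big|\le2r\}$ with a slab of width $o(1)$. This region has volume $o(r)$, which gives the second claim. ∎

**Lemma 10.** *Let $r\le\eta\le1/100$ and $\varepsilon\le\eta r$. Suppose that $P,Q\subset X$ and $e\in S$ satisfy $|x-y-e|\le4\eta$ for all $x\in P$ and $y\in Q$. Then*
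$$\sum_{x\in P,\ y\in Q,\ x\sim y}w_xw_y\le C(\eta/r)^{n/2}\,\|w_P\|\,\|w_Q\|.$$

*Proof.* We may assume that both norms are nonzero. Then $P$ and $Q$ are disjoint, and each has diameter at most $8\eta$. By homogeneity, assume $\|w_P\|=\|w_Q\|=1$. Put
$$T=\{z:|z|\le r/2,\ |\langle z,e\rangle|\le\eta r/2\},\qquad f=\frac1{\operatorname{vol}T}\sum_{x\in P\cup Q}w_x\mathbf 1_{x+T}.$$
The translates of $T$ are disjoint and $\operatorname{vol}T\ge c\eta r^d$. So $\|f\|_2^2\le C/(\eta r^d)$.

For $x\in P$, $y\in Q$ and $z\in T-T$,
$$\big||x-y+z|^2-|x-y|^2\big|\le2(\eta r+4\eta r)+r^2\le11\eta r.$$
The two lengths sum to more than 1, so they also differ by at most $11\eta r$. Apply Proposition 7 with $\alpha=11\eta r$ and $\beta=12\eta r$, and then Lemma 8. The sum is at most
$$C\,\frac{(\eta r)^{(d+1)/2}}{\eta r^d}=C(\eta/r)^{n/2}.\qquad∎$$

We use the classical fact that every set of diameter at most 1 lies in a convex body $K$ of constant width 1. Such a body has diameter 1.

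For $u\in S$, any maximizer $x$ and minimizer $y$ of $\langle\cdot,u\rangle$ on $K$ satisfy $\langle x-y,u\rangle=1\ge|x-y|$, so $x-y=u$. Thus both are unique. Call them $p(u)$ and $q(u)$, so that
$$q(u)=p(-u)=p(u)-u.$$
The pairs at distance 1 in $K$ are exactly the pairs $(p(u),q(u))$.

From $|p(v)-q(u)|\le1$ we get $|p(u)-p(v)|^2\le2\langle p(u)-p(v),u\rangle$. Adding the same inequality with $u$ and $v$ exchanged gives $|p(u)-p(v)|^2\le\langle p(u)-p(v),u-v\rangle$. Hence $p$ and $q$ are 1-Lipschitz.

**Lemma 11.** *Let $\nu$ be a finite measure on $K$ without atoms, and let $g$ be the image of $\nu\otimes\nu$ under $(x,y)\mapsto x-y$. Then $g|_S$ is singular with respect to $\sigma$.*

*Proof.* For $u\in S$ define
$$Z_u=\{v\in S:\ |p(v)-q(u)|=|q(v)-p(u)|=1,\ \ p(v)\ne p(u),\ \ q(v)\ne q(u)\}.$$
We first show that $\sigma(Z_u)=0$.

Extend $p$ to $\mathbb R^d\setminus\{0\}$ as a function homogeneous of degree 0. It is locally Lipschitz, and it is the gradient of the support function of $K$. By Rademacher's theorem it is differentiable almost everywhere. Its derivative agrees almost everywhere with the distributional Hessian, which is symmetric. By homogeneity, at $\sigma$-almost every $v\in S$ the derivative $L=Dp(v)$ exists, is symmetric, and satisfies $Lv=0$. In particular, $L$ preserves $v^\perp$.

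Suppose that $\sigma(Z_u)>0$. Choose such a point $v\in Z_u$ that is also a density point of $Z_u$. Put $a=p(v)-p(u)$ and $b=q(v)-q(u)$. Both are nonzero, and
$$p(v)-q(u)=v+b,\qquad q(v)-p(u)=a-v,\qquad u=v-a+b.$$
The first two vectors have length 1, so
$$\langle a,v\rangle=|a|^2/2,\qquad\langle b,v\rangle=-|b|^2/2.\tag{6}$$

The functions $|p(\cdot)-q(u)|^2$ and $|q(\cdot)-p(u)|^2$ are constant on $Z_u$. So their tangential derivatives vanish at the density point $v$:
$$\langle L\xi,v+b\rangle=0,\qquad\langle(L-I)\xi,a-v\rangle=0\qquad\text{for all }\xi\perp v.$$
Let $a',b'$ be the projections of $a,b$ to $v^\perp$. These equations say that $Lb'=0$ and $La'=a'$. Since $L$ is symmetric, $a'\perp b'$. By (6), $\langle a,b\rangle=-|a|^2|b|^2/4<0$. But (6) also gives
$$1=|v-a+b|^2=1-2\langle a,b\rangle,$$
a contradiction. Hence $\sigma(Z_u)=0$.

Now suppose that $g|_S$ is not singular. Then there is a Borel set $W\subset S$ with $g(W)>0$ and $g|_W\ll\sigma$. By two applications of Cauchy–Schwarz, the quadruples $(x,y,x',y')$ with
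$$x-y,\quad x-y',\quad x'-y,\quad x'-y'\ \in W$$
have positive $\nu^{\otimes4}$-measure. Since $\nu$ has no atoms, we may also require $x\ne x'$ and $y\ne y'$.

For each such quadruple, $u=x-y$ lies in $W$ and $v=x'-y'$ lies in $W\cap Z_u$. But the set of quadruples with these two properties has measure $\int_Wg(W\cap Z_u)\,dg(u)=0$. This is a contradiction. ∎

### 4.3. The upper bound

Take sequences $r_k\to0$ and $\varepsilon_k/r_k\to0$, and $r_k$-separated configurations $X_k$ with $\|w\|=1$. We usually omit the index $k$. By Lemma 6 it suffices to prove
$$\limsup_{k\to\infty}r^{n/2}A_\varepsilon\le\sqrt{\rho_ns_d}.$$

Pass to a subsequence that realizes the limsup. After translations and a further subsequence, we may assume that:

- $X_k$ converges in the Hausdorff metric to a subset of a body $K$ of constant width 1;
- the probability measures $\nu_k=\sum_xw_x^2\delta_x$ converge weakly to a probability measure $\nu$ on $K$.

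Let $g$ be the image of $\nu\otimes\nu$ under $(x,y)\mapsto x-y$.

**Step 1: splitting the directions.** Fix $\delta>0$. Choose finitely many atoms $z_1,\dots,z_J$ of $\nu$ so that the remaining atoms have total mass at most $\delta$. Put
$$F_j=\{u\in S:p(u)=z_j\},\qquad F=\bigcup_jF_j,\qquad E=\overline{S\setminus(F\cup-F)}.$$
Each $F_j$ is the intersection of $S$ with a closed convex cone, so its boundary in $S$ is $\sigma$-null. Therefore $E\cap(F\cup-F)$ is $\sigma$-null.

If $x,y\in K$, $x-y\in S$, and one of $x,y$ is some $z_j$, then $x-y\in F\cup-F$. Pairs involving one of the remaining atoms have $\nu\otimes\nu$-measure at most $2\delta$. Lemma 11 applies to the nonatomic part of $\nu$. So there is a $\sigma$-null Borel set $Z\subset S$ with $g(E\setminus Z)\le2\delta$. By inner regularity we may take $Z$ compact, with $g(E\setminus Z)\le3\delta$.

For small $\gamma>0$, put
$$E_1=\{u\in S:\operatorname{dist}(u,Z)\le\gamma\},\qquad E_2=\{u\in E:\operatorname{dist}(u,Z)\ge\gamma\}.$$
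These sets are compact and satisfy
$$S=F\cup(-F)\cup E_1\cup E_2,\qquad\sigma(E_1)\le\delta,\qquad g(E_2)\le3\delta.\tag{7}$$

Now fix $0<\eta\le1/100$. Call $x\in X$ *light* if the directions of all edges $(x,y)$ lie within distance $\eta$ of a single hyperplane through the origin. Otherwise call $x$ *heavy*. Let $H$ be the set of heavy points.

**Step 2: edges with a heavy end.** For $x\in H$, choose edge directions $u_1,\dots,u_d$ at $x$ successively, each at distance more than $\eta$ from the span of the previous ones. The simplex $\Sigma_x=\operatorname{conv}(0,u_1,\dots,u_d)$ lies in the unit ball and has volume at least $\eta^d/d!$.

If $u$ is the direction of an edge $(x,y)$ and $x'\in X$, then
$$\langle x'-x,u\rangle=\langle x'-y,u\rangle-|x-y|\le\varepsilon.$$
So for distinct $x,x'\in H$, the set $\Sigma_x\cap\Sigma_{x'}$ lies in the slab $\{\xi:|\langle x-x',\xi\rangle|\le\varepsilon\}$. Its volume is therefore at most $C\varepsilon/r=o(1)$.

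It follows that $|H|<M:=\lceil2\,d!\,\omega_d\eta^{-d}\rceil$ for large $k$. Otherwise $M$ of the simplices would cover volume at least $2\omega_d-o(1)$ inside the unit ball.

By Cauchy–Schwarz and Lemma 9,
$$\sum_{x\in H,\ y\notin H,\ x\sim y}w_xw_y\le\|w_{X\setminus H}\|\Big(\sum_{x,x'\in H}w_xw_{x'}\,\#\{y:y\sim x,\ y\sim x'\}\Big)^{1/2}$$
$$\le\|w_{X\setminus H}\|\,\|w_H\|\,\big(\sqrt{\rho_ns_d}+o(1)\big)\,r^{-n/2}.$$
This sum occurs twice in $A_\varepsilon$, and $2\|w_H\|\,\|w_{X\setminus H}\|\le1$. Edges inside $H$ contribute at most $|H|<M$. Hence the edges with a heavy end contribute at most $\sqrt{\rho_ns_d}+o(1)$ to $r^{n/2}A_\varepsilon$.

**Step 3: edges with two light ends.** Take a maximal $\eta$-separated set $\{u_\theta\}$ in $S$. Partition $S$ into corresponding cells $\theta\subset B(u_\theta,\eta)$.

For large $k$, every edge $(x,y)$ with direction $u$ satisfies $|x-p(u)|\le\eta$ and $|y-q(u)|\le\eta$. Indeed, every limit of edges is a pair at distance 1 in $K$, and $p,q$ are continuous.

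Consider the edges that have two light ends and direction in $\theta$. Let $P_\theta$ be the set of their first ends and $Q_\theta$ the set of their second ends. Then
$$P_\theta\subset B(p(u_\theta),2\eta),\qquad Q_\theta\subset B(q(u_\theta),2\eta).\tag{8}$$
Put $a_\theta=\|w_{P_\theta}\|$ and $b_\theta=\|w_{Q_\theta}\|$. For large $k$, Lemma 10 applies with $e=u_\theta$. So the edges with two light ends contribute at most
$$C\eta^{n/2}\sum_\theta a_\theta b_\theta\tag{9}$$
to $r^{n/2}A_\varepsilon$. We split this sum according to (7).

*Cells meeting $F$ or $-F$.* At most $C\eta^{1-n}$ of the centers $u_\theta$ lie within $2\eta$ of a given hyperplane through the origin. So a light point belongs to at most $C\eta^{1-n}$ of the sets $P_\theta$, and to at most that many of the sets $Q_\theta$. Thus
$$\sum_\theta a_\theta^2\le C\eta^{1-n},\qquad\sum_\theta b_\theta^2\le C\eta^{1-n}.$$

If $\theta$ meets $F_j$, then $|p(u_\theta)-z_j|\le\eta$, and (8) gives $Q_\theta\subset B(z_j-u_\theta,3\eta)$. For fixed $j$, no point lies in more than $C$ of these balls. Hence $\sum_{\theta\cap F\ne\emptyset}b_\theta^2\le CJ$.

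By Cauchy–Schwarz, the cells meeting $F$ contribute at most $C\sqrt{J\eta}$ to (9). The same bound holds for $-F$, with the roles of $P_\theta$ and $Q_\theta$ exchanged.

*Cells meeting $E_i$, for $i=1,2$.* By (8) and weak convergence,
$$\limsup_{k\to\infty}a_\theta^2b_\theta^2\le\nu\big(B(p(u_\theta),2\eta)\big)\,\nu\big(B(q(u_\theta),2\eta)\big)\le g\big(B(u_\theta,4\eta)\big).$$
Let $E_i^\eta$ be the closed $5\eta$-neighborhood of $E_i$ in $\mathbb R^d$. At most $C\eta^{-n}\sigma(E_i^\eta\cap S)$ cells meet $E_i$. The corresponding balls $B(u_\theta,4\eta)$ lie in $E_i^\eta$, and no point lies in more than $C$ of them. By Cauchy–Schwarz, these cells contribute at most
$$C\sqrt{\sigma(E_i^\eta\cap S)\,g(E_i^\eta)}+o(1)$$
to (9).

**Step 4: conclusion.** Combining Steps 2 and 3,
$$\limsup_{k\to\infty}r^{n/2}A_\varepsilon\le\sqrt{\rho_ns_d}+C\sqrt{J\eta}+C\sum_{i=1}^2\sqrt{\sigma(E_i^\eta\cap S)\,g(E_i^\eta)}.$$
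The number $J$ and the compact sets $E_i$ do not depend on $\eta$. As $\eta\to0$, the sets $E_i^\eta$ decrease to $E_i$. By (7), the right side then tends to a limit that is at most $\sqrt{\rho_ns_d}+C\sqrt\delta$. Letting $\delta\to0$ completes the proof of Theorem 1(b). ∎
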